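\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{definition}
\newtheorem*{exl}{Example}

\def\R{{\mathbb R}}
\def\phi{\varphi}
\def\vol{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Colin de Verdi\`ere matrices of polytopes\\ and hyperplane cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The volume of a convex $d$-polytope can be regarded as a function of its support parameters. Izmestiev proved that minus the Hessian of this function is a Colin de Verdi\`ere matrix of corank $d$ for the dual $1$-skeleton. His proof rests on the second Minkowski inequality and on Bol's description of its equality cases.

We give a self-contained proof that uses neither. When a polytope is cut by a hyperplane, its Hessian form equals the sum of the forms of the two pieces minus an explicit sum of squares. This reduces both the signature and the kernel to the case of a simplex, where they follow by counting dimensions. Non-simple polytopes need no separate treatment.
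\end{abstract}

\section{Introduction}
\subsection{Colin de Verdi\`ere matrices}
The following spectral invariant of a graph was introduced in \cite{CdV90}.

\begin{dfn}
A real symmetric matrix $M$, with rows and columns indexed by the vertices of a graph $G$, is a \emph{Colin de Verdi\`ere matrix} for $G$ if three conditions hold.
\begin{enumerate}
\item[\rm (M1)] An off-diagonal entry $M_{ij}$ is negative when $ij$ is an edge, and zero otherwise.
\item[\rm (M2)] The number of negative eigenvalues of $M$, counted with multiplicity, is one.
\item[\rm (M3)] No non-zero symmetric matrix $X$ with $MX=0$ vanishes on the diagonal and on all edges.
\end{enumerate}
The largest corank of such a matrix is the \emph{Colin de Verdi\`ere number} $\mu(G)$.
\end{dfn}

Lov\'asz \cite{Lov01} obtained such matrices of corank $3$ from convex $3$-polytopes. Izmestiev \cite{Izm10} recognized them as negated Hessians of the volume and extended the result to all dimensions. His theorem is Theorem \ref{thm:Main} below.

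\subsection{Earlier proofs}
The difficulty of the theorem lies in two assertions: the Hessian of the volume has only one positive eigenvalue, and its kernel contains nothing but translations. In \cite{Izm10} the first is deduced from the second Minkowski inequality for mixed volumes, and the second from Bol's theorem \cite{Bol43} on equality in that inequality.

For simple polytopes the volume is locally a polynomial, and both assertions belong to Alexandrov's proof \cite{Ale37} of the Alexandrov--Fenchel inequality. Short modern arguments for the number of positive eigenvalues are given in \cite{SvH19, CKMS19, BL23}. That number carries over to non-simple polytopes by approximation, see \cite{NSS21}. The kernel does not, because negative eigenvalues might tend to zero.

For $d=3$ there is a direct determination of the kernel, going back to Alexandrov, that covers the non-simple case \cite{Izm11}. In arbitrary dimension, the proofs known to us pass through Bol's theorem or through its generalizations by Shenfeld and van Handel \cite{SvH22, SvH23}. For instance, Winter \cite{Win26} names Minkowski's inequality and Bol's condition as the only hidden ingredients of his recent proof of the infinitesimal Stoker conjecture.

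\subsection{A proof by cutting}
Move the facets of a polytope parallel to themselves so that the volume is stationary. We have to show that the second derivative of the volume is negative unless the motion is a translation. For a simplex, every such motion is a translation. If a polytope is cut in two by a fixed hyperplane, then adding a translation makes the volume of each piece stationary, and a trigonometric identity passes the claim from the pieces to the whole. Finally, every polytope can be reduced to simplices by repeated cuts.

The scheme has clear ancestors. Cutting so that the volumes on each side match is the device of Hadwiger and Ohmann \cite{HO56} for the Brunn--Minkowski inequality. The reduction to simplices is a theorem of Tverberg \cite{Tve74}, of which we include a proof. The closest work we know is that of Malyshev \cite{Mal20}, who, according to its abstract, proves the Brunn--Minkowski inequality for polytopes and its equality case by successive cuts into simplices. That equality case is a statement of strict concavity, which does not exclude a vanishing second derivative. In the plane, the area form was diagonalized by means of triangles in \cite{BG92}, and in \cite{IS10} the signature of a different Hessian is found by following it through changes of a triangulation.

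What we add is the exact formula \eqref{eqn:Cut} for the effect of a cut on the Hessian, and the observation that its remainder term determines the kernel. Apart from calculus and linear algebra, we use only basic facts on faces of polytopes.

\subsection{Plan of the paper}
Section \ref{sec:Matrix} writes the Hessian as a sum over the faces of codimension two and reduces the main theorem to a statement about this sum, Theorem \ref{thm:Def}. Section \ref{sec:Cut} proves that statement. Section \ref{sec:Rem} records two by-products. The standard formulas for the derivatives of the volume are verified in the Appendix.

\section{The Hessian of the volume and the main theorem}
\label{sec:Matrix}
\subsection{A sum over ridges}
\label{subsec:Ridges}
Polytopes are always convex. Let $P \subset \R^d$, $d \ge 2$, be a $d$-polytope with facets $F_1,\ldots,F_n$ and outer normals $v_1,\ldots,v_n$. Normals have unit length unless stated otherwise. The $n\times d$ matrix $V$ with rows $v_i^\top$ has rank $d$. For $x \in \R^n$ put
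$$
P(x) = \{p \in \R^d \mid Vp \le x\},
$$
and let $x^0$ be the vector of support parameters of $P$, so that $P = P(x^0)$.

A \emph{ridge} is a face of dimension $d-2$. The \emph{dual $1$-skeleton} $G$ of $P$ has vertices $1,\ldots,n$, and an edge $ij$ whenever $F_{ij} = F_i \cap F_j$ is a ridge. The interior dihedral angle $\phi_{ij} \in (0,\pi)$ at this ridge satisfies $\cos\phi_{ij} = -\ip{v_i}{v_j}$. We write $|F|$ for the volume of a face in its own dimension; a point has volume $1$.

For $\xi \in \R^n$, thought of as a number attached to each facet, define
\begin{align}
L_P(\xi) &= \sum_i |F_i|\, \xi_i, \nonumber\\
\Phi_P(\xi) &= \sum_{ij \in G} |F_{ij}| \left( (\xi_i^2 + \xi_j^2) \cot\phi_{ij} + \frac{2\xi_i\xi_j}{\sin\phi_{ij}} \right). \label{eqn:Phi}
\end{align}
The second sum has one term for each ridge.

\begin{lem}
\label{lem:Der}
The function $\vol(P(x))$ is of class $C^2$ near $x^0$. At $x^0$ its differential is $L_P$, and its Hessian matrix $H$ satisfies $\xi^\top H \xi = \Phi_P(\xi)$.
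\end{lem}

This is well known; a proof is in the Appendix.

We call the vectors $Vp$, $p \in \R^d$, \emph{translations}, because $P(x+Vp) = P(x)+p$. The derivative of the volume in the direction $Vp$ is identically zero. Hence $L_P(Vp) = 0$ and $HVp = 0$, so that
\begin{equation}
\label{eqn:Inv}
L_P(\xi + Vp) = L_P(\xi), \qquad \Phi_P(\xi + Vp) = \Phi_P(\xi).
\end{equation}
Differentiating $\vol(P(tx^0)) = t^d\, \vol(P)$ twice at $t=1$ gives
\begin{equation}
\label{eqn:Pos}
\Phi_P(x^0) = d(d-1)\,\vol(P) > 0.
\end{equation}

\begin{dfn}
The polytope $P$ is \emph{definite} if $L_P(\xi)=0$ implies $\Phi_P(\xi) \le 0$, with equality only when $\xi$ is a translation.
\end{dfn}

\begin{thm}
\label{thm:Def}
Every polytope of dimension at least $2$ is definite.
\end{thm}

We prove this in Section \ref{sec:Cut}. First we show that it gives the main theorem.

\subsection{The main theorem}

\begin{thm}[Izmestiev, \cite{Izm10}]
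\label{thm:Main}
Let $P(x^0)$ be a $d$-polytope, $d \ge 2$, with outer facet normals $v_1,\ldots,v_n$ of arbitrary lengths and with dual $1$-skeleton $G$. Then
$$
M_{ij} = \left. -\frac{\partial^2 \vol(P(x))}{\partial x_i \partial x_j} \right|_{x = x^0}
$$
defines a Colin de Verdi\`ere matrix for $G$. Its kernel is $\{Vp \mid p \in \R^d\}$, so its corank is $d$. Consequently, the $1$-skeleton of every $d$-polytope has Colin de Verdi\`ere number at least $d$.
\end{thm}

\begin{proof}
Rescaling the normals replaces $M$ by $DMD$ and $V$ by $D^{-1}V$, where $D$ is a positive diagonal matrix. This affects none of the assertions (for (M3), replace $X$ by $DXD$). So we take unit normals, and $M=-H$. Property (M1) can be read off from \eqref{eqn:Phi}.

The translations form a $d$-dimensional subspace of $\ker H$, contained in the hyperplane $\ker L_P$. By Theorem \ref{thm:Def}, the form $\Phi_P$ is negative definite on a complement of this subspace in $\ker L_P$. Thus $H$ has at least $d$ zero eigenvalues and at least $n-1-d$ negative ones. By \eqref{eqn:Pos} it has at least one positive eigenvalue. These numbers add up to $n$, so all three are exact. This proves (M2) and identifies the kernel.

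For (M3) we repeat the argument of \cite{Izm10}. If $MX=0$, then the $j$-th column of $X$ equals $Vp_j$ for some $p_j \in \R^d$. If $X$ vanishes on the diagonal and on the edges, then $p_j$ is parallel to $F_j$ and to every facet $F_{ij}$ of $F_j$. As $F_j$ is bounded, $p_j=0$. Hence $X=0$.

Finally, the $1$-skeleton of a polytope is the dual $1$-skeleton of its polar with respect to an interior point.
\end{proof}

The hypothesis $d \ge 2$ is implicit in \cite{Izm10}: the length of a segment has zero Hessian.

\section{Hyperplane cuts}
\label{sec:Cut}
\subsection{The effect of one cut}
Let $E$ be a hyperplane that meets the interior of $P$. It divides $P$ into two polytopes $P^+$ and $P^-$ with the common facet $S = P \cap E$. The other facets of $P^\pm$ are those sets $F_i \cap P^\pm$ that have dimension $d-1$. Given $\xi \in \R^n$, let $\xi^\pm$ attach the number $\xi_i$ to the facet $F_i \cap P^\pm$ and the number $0$ to $S$. Then
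\begin{equation}
\label{eqn:LAdd}
L_P(\xi) = L_{P^+}(\xi^+) + L_{P^-}(\xi^-).
\end{equation}

Let $R$ be a facet of $S$. It is a ridge of both pieces. Along $R$, the facet $S$ meets a facet $F_i \cap P^+$ of $P^+$ at a dihedral angle $\alpha = \alpha_R$, and a facet $F_j \cap P^-$ of $P^-$ at a dihedral angle $\beta = \beta_R$. Put
$$
\delta_R = \frac{\xi_i}{\sin\alpha} - \frac{\xi_j}{\sin\beta}.
$$
There are two cases:
\begin{enumerate}
\item[(a)] $i=j$. Then $\alpha + \beta = \pi$, the set $R$ is not a ridge of $P$, and $\delta_R = 0$.
\item[(b)] $i \ne j$. Then $R$ is the ridge $F_{ij}$ of $P$, and $\alpha + \beta = \phi_{ij} < \pi$.
\end{enumerate}
Every ridge of $P$ contained in $E$ is a facet of $S$, and so occurs under (b).

\begin{lem}
\label{lem:Cut}
For every $\xi \in \R^n$,
\begin{equation}
\label{eqn:Cut}
\Phi_P(\xi) = \Phi_{P^+}(\xi^+) + \Phi_{P^-}(\xi^-) - \sum_R |R|\, \frac{\sin\alpha_R \sin\beta_R}{\sin(\alpha_R+\beta_R)}\, \delta_R^2,
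\end{equation}
where $R$ runs over the ridges of $P$ contained in $E$. The coefficient of each $\delta_R^2$ in the sum is positive.
\end{lem}

\begin{proof}
We evaluate $\Phi_{P^+}(\xi^+) + \Phi_{P^-}(\xi^-) - \Phi_P(\xi)$ ridge by ridge. A ridge of $P$ not contained in $E$ goes to one piece or is split between the two, keeping its angle and its two numbers. Its terms therefore cancel.

All remaining ridges of $P$, $P^+$ and $P^-$ are facets $R$ of $S$. Since $S$ carries the number $0$, the two pieces together contribute $|R|(\xi_i^2 \cot\alpha + \xi_j^2 \cot\beta)$ at $R$. In case (a) this is zero. In case (b) we subtract the term of $P$, and use
$$
\cot\alpha - \cot(\alpha+\beta) = \frac{\sin\beta}{\sin\alpha\, \sin(\alpha+\beta)}
$$
together with the same formula with $\alpha$ and $\beta$ exchanged. The result is
$$
\frac{|R|}{\sin(\alpha+\beta)} \left( \frac{\sin\beta}{\sin\alpha}\, \xi_i^2 + \frac{\sin\alpha}{\sin\beta}\, \xi_j^2 - 2\xi_i\xi_j \right)
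= |R|\, \frac{\sin\alpha \sin\beta}{\sin(\alpha+\beta)}\, \delta_R^2.
$$
The coefficient is positive because $\alpha$, $\beta$ and $\alpha+\beta$ lie in $(0,\pi)$.
\end{proof}

\begin{lem}
\label{lem:Glue}
If $P^+$ and $P^-$ are definite, then so is $P$.
\end{lem}

\begin{proof}
Let $L_P(\xi) = 0$, and let $e$ be the unit normal of $S$ pointing out of $P^+$. The form $L_{P^+}$ vanishes on the translation of $P^+$ by $e$. This translation differs from $(Ve)^+$ only in attaching $1$ to $S$, so $L_{P^+}((Ve)^+) = -|S| \ne 0$. By \eqref{eqn:Inv} we are free to add a multiple of $Ve$ to $\xi$, and thus may assume $L_{P^+}(\xi^+) = 0$. Then also $L_{P^-}(\xi^-) = 0$, by \eqref{eqn:LAdd}. As the pieces are definite, \eqref{eqn:Cut} expresses $\Phi_P(\xi)$ as a sum of non-positive terms. Hence $\Phi_P(\xi) \le 0$.

Suppose that $\Phi_P(\xi) = 0$, so that all these terms vanish. Then $\xi^+$ and $\xi^-$ are translations of the pieces by some vectors $p^+$ and $p^-$. Both vectors are orthogonal to $e$, since $S$ carries the number $0$. Moreover, $\delta_R = 0$ for every facet $R$ of $S$: in case (a) automatically, and in case (b) by \eqref{eqn:Cut}.

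Let $u_R \in e^\perp$ be the outer unit normal of $S$ at $R$. The normals of the two facets $F_i$ and $F_j$ associated with $R$ are
$$
v_i = u_R \sin\alpha - e \cos\alpha, \qquad v_j = u_R \sin\beta + e \cos\beta.
$$
From $\xi_i = \ip{v_i}{p^+}$ and $\xi_j = \ip{v_j}{p^-}$ we get
$$
0 = \delta_R = \ip{u_R}{p^+ - p^-}.
$$
The facet normals $u_R$ of the polytope $S$ span $e^\perp$, so $p^+ = p^-$. Every facet of $P$ contains a facet of one of the pieces, and therefore $\xi = Vp^+$.
\end{proof}

\subsection{Reduction to simplices}
Call a polytope \emph{cuttable} if it can be reduced to simplices in finitely many steps, where a step divides one of the current pieces in two by a hyperplane.

\begin{lem}[Tverberg, \cite{Tve74}]
\label{lem:Tve}
Every polytope is cuttable.
\end{lem}

\begin{proof}
We use induction on the dimension $d$. A segment is a simplex, so let $d \ge 2$. Every $d$-dimensional pyramid is cuttable: reduce its base to simplices by the induction hypothesis, and extend each cut through the apex.

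For an arbitrary $d$-polytope $P$, choose an interior point $o$ and take the hyperplanes spanned by $o$ and a ridge. Using these hyperplanes one after another, divide every piece whose interior they meet. A resulting piece has the form $P \cap \overline{C}$, where $C$ is a component of the complement of the hyperplanes. The set $C$ is an open convex cone with apex $o$ that meets no ridge. Its central projection $C \cap \partial P$ is connected, and hence lies in a single facet $F$. Thus $P \cap \overline{C}$ is the pyramid with apex $o$ over $F \cap \overline{C}$, and is cuttable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Def}]
For a $d$-simplex $P$, the space $\ker L_P \subset \R^{d+1}$ has dimension $d$. It therefore coincides with the space of translations, on which $\Phi_P$ vanishes. So simplices are definite. The general case follows from Lemmas \ref{lem:Glue} and \ref{lem:Tve} by induction on the number of cuts.
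\end{proof}

\section{Concluding remarks}
\label{sec:Rem}
\subsection{A sum of squares}
Fix a sequence of cuts that reduces $P$ to simplices. The translation added at each cut in the proof of Lemma \ref{lem:Glue} depends linearly on $\xi$, and the simplices contribute zero. Iterating \eqref{eqn:Cut} therefore writes the restriction of $-\Phi_P$ to $\ker L_P$ as an explicit sum of squares of linear forms.

\begin{exl}
Let $P$ be a square, and let $\xi$ take the values $1,-1,1,-1$ on consecutive sides. Formula \eqref{eqn:Phi} gives $\Phi_P(\xi) = -8$. Cut along a diagonal. Then $L_{P^\pm}(\xi^\pm) = 0$, so both triangles contribute zero. At either end of the diagonal we have $\alpha = \beta = \pi/4$ and $\delta_R^2 = 8$, and \eqref{eqn:Cut} reads $-8 = 0 + 0 - (4+4)$.
\end{exl}

\subsection{Recovering Minkowski's inequality}
Homogeneity of the volume gives $L_P(x^0) = d\, \vol(P)$ and $(x^0)^\top H \eta = (d-1) L_P(\eta)$. Write an arbitrary $\xi$ as $tx^0 + \eta$ with $L_P(\eta) = 0$. Then $\Phi_P(\xi) = t^2 \Phi_P(x^0) + \Phi_P(\eta)$, and Theorem \ref{thm:Def} yields
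$$
\vol(P)\, \Phi_P(\xi) \le \frac{d-1}{d}\, L_P(\xi)^2,
$$
with equality exactly when $\xi$ is a multiple of $x^0$ plus a translation. This is the case of the second Minkowski inequality and of Bol's condition that serves as the input in \cite{Izm10}.

\appendix
\section{The first two derivatives of the volume}

\begin{proof}[Proof of Lemma \ref{lem:Der}]
Each facet of $P$ contains a point at which all the other inequalities are strict. This persists under small changes of $x$. So for $x$ near $x^0$, the polytope $P(x)$ has $n$ distinct facets with normals $v_1,\ldots,v_n$; we consider only such $x$. For a set $I$ of $m \le 2$ indices, put
$$
F_I(x) = \{p \in P(x) \mid \ip{v_i}{p} = x_i \mbox{ for all } i \in I\},
$$
and let $f_I(x)$ be the $(d-m)$-dimensional volume of this set. In particular, $f_\emptyset(x) = \vol(P(x))$.

We first check that each $f_I$ is continuous. If $I = \{i,j\}$ and $v_j = -v_i$, then $F_I(x)$ is empty. Otherwise the $m$ equations define an affine subspace of dimension $d-m$ and of fixed direction, which we identify with the parallel linear subspace by orthogonal projection. As $y \to x$, the indicator function of $F_I(y)$ converges to that of $F_I(x)$, except possibly at points of $F_I(x)$ lying on a further facet of $P(x)$. These points form a null set, because the intersection of $m+1 \le 3$ distinct facets has dimension at most $d-m-1$. The sets $F_I(y)$ are uniformly bounded, so $f_I(y) \to f_I(x)$ by dominated convergence.

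Define $\phi_{ij} \in [0,\pi)$ by $\cos\phi_{ij} = -\ip{v_i}{v_j}$ for all $i \ne j$. When $x_j$ grows at unit speed, the $j$-th bounding hyperplane moves at unit speed, and its trace on the $i$-th hyperplane moves at speed $1/\sin\phi_{ij}$. Fubini's theorem and the continuity just proved give
$$
\frac{\partial f_\emptyset}{\partial x_j} = f_j, \qquad
\frac{\partial f_i}{\partial x_j} = \frac{f_{ij}}{\sin\phi_{ij}} \quad (j \ne i).
$$
If $v_j = -v_i$, there is no trace, and the last quotient is to be read as $0$.

Thus, for fixed $x_i$, the function $f_i$ is of class $C^1$ in the other variables. By translation invariance,
$$
f_i(x) = f_i\bigl(x - (x_i - x_i^0)\, V v_i\bigr).
$$
The argument on the right has the constant $i$-th coordinate $x_i^0$, and its $j$-th coordinate is $x_j + (x_i - x_i^0)\cos\phi_{ij}$. Hence $f_i$ is of class $C^1$ in all variables, $f_\emptyset$ is of class $C^2$, and at $x^0$ we have
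$$
\frac{\partial f_i}{\partial x_i} = \sum_{j \ne i} \cos\phi_{ij}\, \frac{\partial f_i}{\partial x_j}.
$$
Now $f_i(x^0) = |F_i|$, while $f_{ij}(x^0)$ equals $|F_{ij}|$ for $ij \in G$ and is zero otherwise. So the differential at $x^0$ is $L_P$, and
$$
H_{ij} = \frac{|F_{ij}|}{\sin\phi_{ij}} \quad (ij \in G), \qquad H_{ii} = \sum_{j:\, ij \in G} |F_{ij}| \cot\phi_{ij},
$$
with all other entries zero. This is the matrix of the form \eqref{eqn:Phi}.
\end{proof}

\end{document}
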